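\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\sU}{\mathsf U}
\newcommand{\sL}{\mathsf L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}

\title{Optimal Quantum Query Complexities for Trace Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many matrix-vector queries a quantum algorithm needs to estimate the trace of an implicit $n\times n$ matrix $A$ to error $\eps$. If $A$ has Schatten-$p$ norm at most $1$, for a fixed $p\in[1,\infty)$, the answer is $\Theta(\min\{n,\eps^{-p/(p+1)}\})$, and we also find the optimal dependence on the failure probability. At $p=2$ this is a cubic speedup over Hutchinson's estimator, which is classically optimal. If $A$ has operator norm at most $1$, the speedup is exponential: $O(1/\eps+\log n)$ quantum queries suffice, while classical algorithms need $\Omega(n)$ already for constant $\eps$. Likewise, the determinant of a positive definite matrix with condition number $\kappa$ can be found to relative error $\eps$ with $O(\sqrt\kappa\,(1/\eps+\log^2n))$ queries, against $\Omega(n)$ classically.

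The algorithm reads the trace off the zero-point energy of $n$ harmonic oscillators. The matching lower bounds come from a polynomial method in which the variable is an eigenvalue deleted from a fixed spectrum. With these two tools we also characterize the quantum query complexity of $\tr f(A)$ for every continuous $f$, up to logarithmic factors, and that of dynamic trace estimation, up to constant factors.
\end{abstract}

\section{Introduction}

Many matrices are easy to multiply by and too large to write down. Examples are the Hessian of a neural network and the covariance matrix of a Gaussian process. In implicit trace estimation we may ask for products $Ax$ with vectors of our choice, and we want $\tr A$, or a spectral sum such as $\log\det A$, from as few products as possible. A circuit that computes $x\mapsto Ax$ can also be run on a superposition of vectors. This paper asks how much that helps.

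\paragraph{Static trace estimation.}
Let $\|A\|_p$ be the Schatten-$p$ norm. Given that $\|A\|_p\le1$, we want an estimate $\hat\tau$ with
\begin{equation}\label{eq:static}
|\hat\tau-\tr A|\le\eps\quad\text{with probability at least }1-\delta .
\end{equation}
For constant $\delta$, Hutchinson's estimator \cite{Hut90} uses $O(\eps^{-2})$ queries when $p=2$, and Hutch++ \cite{MMMW21} uses $O(\eps^{-1})$ when $p=1$. Woodruff, Zhang and Zhang \cite{WZZ22} showed that $\Theta(\eps^{-p})$ is the classical answer for all $p\in[1,2]$. Their hard instance also shows that a bound on the operator norm alone leaves $\Omega(n)$ queries necessary.

The known quantum results on the trace in this model are negative. It takes $\Omega(n)$ queries over a finite field \cite{CHL21}, and $\Omega(n/\log n)$ queries over the reals when the entries are polynomially larger than the error \cite{Chi26}. Quantum mean estimation \cite{KO23} speeds up Hutchinson's estimator quadratically, which gives $O(1/\eps)$ queries for $p=2$ and $O(\sqrt n/\eps)$ for $p=\infty$.
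\begin{quote}\emph{Question 1: What is the quantum query complexity of trace estimation? Is more than a quadratic speedup possible?}\end{quote}

\paragraph{Spectral sums and dynamic trace estimation.}
Applications often ask for $\tr f(A)$ from products with $A$, or for the traces of a slowly changing sequence of matrices \cite{DM21,WZZ22}.
\begin{quote}\emph{Question 2: What are the quantum query complexities of these two problems?}\end{quote}

\subsection{Our Results}

\begin{table}[t]\centering\small
\begin{tabular}{|l|c|c|}\hline
Problem & Classical & Quantum (this work)\\\hline
$\tr A$, $\|A\|_1\le1$ & $\Theta(\eps^{-1})$ \cite{MMMW21,WZZ22} & $\Theta(\eps^{-1/2})$\\
$\tr A$, $\|A\|_2\le1$ & $\Theta(\eps^{-2})$ \cite{Hut90,WZZ22} & $\Theta(\eps^{-2/3})$\\
$\tr A$, $\|A\|_\infty\le1$ & $\Theta(n)$ & $\Theta\big(1/\eps+\log n/\log(e+\eps\log n)\big)$\\
$\log\det A$, $I/\kappa\preceq A\preceq I$ & $\Theta(n)$ & $\Omega(\sqrt\kappa/\eps)$, \ $O(\sqrt\kappa/\eps+\sqrt\kappa\log^2n)$\\\hline
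\end{tabular}
\caption{Query complexity for additive error $\eps$ below a small constant, $\delta=1/3$ and $\kappa\ge2$. Every bound is capped at $n$. For the last two classical entries see Fact~\ref{fact:classical}.}
\end{table}

\paragraph{Static trace estimation.} We answer Question 1 for every Schatten norm. Write $L=\log(1/\delta)$.

\begin{theorem}[See Theorems~\ref{thm:upper} and \ref{thm:lower}]
For fixed $p\in[1,\infty)$, the quantum query complexity of \eqref{eq:static} is
\[
\Theta\Big(\min\Big\{n,\ \Big(\frac L\eps\Big)^{p/(p+1)}+\frac{L}{\log(e+\eps L^{1/p})}\Big\}\Big).
\]
For $p=\infty$ and $\delta=1/3$ it is
\[
\Theta\Big(\min\Big\{n,\ \frac1\eps+\frac{\log n}{\log(e+\eps\log n)}\Big\}\Big).
\]
\end{theorem}

For example, the trace of any contraction can be found to constant additive error with $O(\log n/\log\log n)$ queries. The algorithm does not average random quadratic forms. A symmetric matrix $H$ defines $n$ oscillators whose frequencies are the eigenvalues of $H$. The standard Gaussian wave function is an eigenstate of this system \emph{for every} $H$, with energy $\frac12\tr H$. So we can prepare the eigenstate without knowing $H$, and it has no energy fluctuations to average out. We show that the dynamics can be simulated on it with few products, and apply phase estimation.

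\paragraph{Spectral sums.} Let $E_d(f)$ be the error of the best uniform approximation to $f$ on $[-1,1]$ by polynomials of degree at most $d$.

\begin{theorem}[Informal; see Theorem~\ref{thm:sums}]
For every continuous $f$, the quantum query complexity of estimating $\tr f(A)$ to additive error $\eps$, for symmetric $A$ with $\|A\|_\infty\le1$, is
\[
\min\Big\{n,\ \sum_{d:\,E_d(f)>\eps/n}\Big(1+\frac{E_d(f)}\eps\Big)\Big\},
\]
up to powers of $\log n$ and a constant factor in $\eps$.
\end{theorem}

For the log-determinant the bounds match up to a constant factor once $\eps\le1/\log^2n$ (Corollary~\ref{cor:logdet}). The algorithms for $p=\infty$ and for the log-determinant need only polylogarithmic precision and $\widetilde O(n)$ gates per query. Thus, if products with $A$ have circuits of size $s$, then $\det A$ can be approximated with $\widetilde O((s+n)\sqrt\kappa/\eps)$ gates and no quantum random access memory. The exponential gain is in queries. In gates it is at most a factor of about $n$.

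\paragraph{Dynamic trace estimation.}
\begin{theorem}[Informal; see Theorem~\ref{thm:dynamic}]
Tracking the traces of $m$ matrices whose consecutive differences have Schatten-$p$ norm at most $\alpha\ge\eps$ takes $\Theta(\eps^{-p/(p+1)}+m(\alpha/\eps)^{p/(p+1)})$ quantum queries.
\end{theorem}

The lower bounds rest on one statement (Lemma~\ref{lem:poly}). Fix a list of $n+2$ eigenvalues, delete two copies of a value $y$, and rotate the resulting diagonal matrix at random. Then the acceptance probability of a $q$-query algorithm is a polynomial of degree at most $4q$ in $y$, whatever precision the algorithm uses.

\subsection{Related work}

Childs, Hung and Li \cite{CHL21} introduced the quantum matrix-vector model. Their exponential speedups come from simulating products with $A^\top$, which gains nothing for symmetric matrices. Our separations hold for symmetric matrices. Childs \cite{Chi26} proved lower bounds over the reals from the observation that an acceptance probability involves only low-rank Fourier modes. Our Lemma~\ref{lem:poly} starts from the same observation and ends in the polynomial method \cite{BBCMW01}. His bound for the trace with error below $1/3$ is $\Omega(n/\log n)$, for entries of size $O(n^{3/2})$. Theorem~\ref{thm:lower} gives $\Omega(n)$ already when $\|A\|_\infty\le n$. Quantum algorithms for spectral sums with block-encoding access \cite{LS20} use a different oracle and estimate the normalized trace. Agerskov and Splittorff \cite{AS25} obtain the determinant of a unitary as the phase of an antisymmetric state, using $n$ copies of the unitary in parallel.

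Several of our ingredients are borrowed. Exact and approximate splittings of the harmonic oscillator into shears appear in \cite{CK05,BCM08}. Such products are a version of quantum signal processing \cite{LC17}, studied for continuous variables in \cite{RBMC23}. Discrete oscillators are treated in \cite{Som16}. We take deflation from \cite{MMMW21}, the multilevel decomposition of $f$ from \cite{HT22}, and the binary tree from \cite{WZZ22}. Spectra with matching moments underlie the classical lower bounds of \cite{CDLLN24,DEM26}. To our knowledge, the use of the zero-point phase to estimate traces from products, and the resulting tight bounds, are new.

\subsection{Organization}
Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:alg} gives the algorithm and Section~\ref{sec:lower} the lower bounds. Sections~\ref{sec:sums} and \ref{sec:dynamic} treat spectral sums and the dynamic problem. The longer proofs are in the appendices.

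\section{Preliminaries}\label{sec:prelim}

Matrices are real, and $\|A\|_\infty$ is the operator norm. We assume $n\ge2$ and $0<\delta\le1/3$. The letters $C,c$ denote positive constants that may change between occurrences. They depend only on $p$ when a finite $p$ is fixed, and are absolute otherwise.

\paragraph{Query model.}
An algorithm acts on finitely many qubits and chooses a precision in advance. A query is the unitary $\ket x\ket z\mapsto\ket x\ket{z\oplus\mathrm{rd}(Ax)}$, where $x$ is a fixed-point vector and $\mathrm{rd}$ rounds to that precision. Our lower bounds allow any query of the form
\begin{equation}\label{eq:query}
\sum_j|j\rangle\langle j|\otimes W_j(Ax_j),
\end{equation}
with finitely many vectors $x_j\in\R^n$ and unitary-valued Borel maps $W_j$. This includes the phase oracle of \cite{Chi26}. Let $Q_p(n,\eps,\delta)$ be the least number of queries that achieves \eqref{eq:static} whenever $\|A\|_p\le1$. Reading the matrix takes $n$ queries.

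We say that a matrix $H$ of known bounded norm has \emph{cost} $w$ if, for every $\eta>0$ and finite set of inputs $x$, some $w$-query algorithm outputs $Hx$ to within $\eta$ with probability $1-\eta$. A degree-$d$ polynomial in $H$ then has cost $wd$. The following facts are standard, and are proved in Appendix~\ref{app:prim}.

\begin{lemma}\label{lem:prim}
\begin{enumerate}
\item[(i)] If $H$ has cost $w$, then $\ket x\mapsto e^{ix^\top Hx/2}\ket x$ can be applied on a finite set of vectors, to any accuracy, with $2w$ queries.
\item[(ii)] The matrix $(A+A^\top)/2$ has cost $3$.
\item[(iii)] Let $\tau$ lie in a known bounded interval. There is a finite set $\mathcal T\subset[0,CL/\eps]$ with the following property. If a unitary $V$, controlled on $t\in\mathcal T$, maps each $\ket t\ket0$ to within $\delta/4$ of $e^{it\tau}\ket t\ket0$, then one use of $V$ estimates $\tau$ to error $\eps$ with probability $1-\delta$.
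\end{enumerate}
\end{lemma}

\paragraph{Approximation theory.} Write $\|f\|$ for the supremum norm on $[-1,1]$ and $T_d$ for the Chebyshev polynomial. We use four classical results \cite{Riv69}, in which $P$ is a polynomial of degree at most $d$.
\begin{itemize}
\item \emph{Chebyshev.} If $|P|\le1$ at the $d+1$ extreme points of $T_d$, then $|P(x)|\le(|x|+\sqrt{x^2-1})^d$ for $|x|\ge1$.
\item \emph{Bernstein.} $|\frac{d}{d\theta}P(\cos\theta)|\le d\|P\|$.
\item \emph{Jackson.} $E_d(f)\le C\omega(1/(d+1))$, where $\omega$ is the modulus of continuity of $\theta\mapsto f(\cos\theta)$.
\item \emph{Alternation.} There are probability measures $\nu_0,\nu_1$ on a set of $d+2$ points of $[-1,1]$, with equal moments up to order $d$, such that $\int f\,d\nu_1-\int f\,d\nu_0=2E_d(f)$.
\end{itemize}

\section{Algorithm for Quantum Trace Estimation}\label{sec:alg}

\begin{theorem}[Upper bounds]\label{thm:upper}
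Let $0<\eps\le1/8$.
\begin{enumerate}
\item[(a)] For fixed $p\in[1,\infty)$, $Q_p(n,\eps,\delta)=O\big((L/\eps)^{p/(p+1)}+L/\log(e+\eps L^{1/p})\big)$.
\item[(b)] $Q_\infty(n,\eps,1/3)=O\big(1/\eps+\log n/\log(e+\eps\log n)\big)$.
\item[(c)] $Q_\infty(n,\eps,\delta)=O(L/\eps+\log n)$. This bound is attained with $\polylog(n/\eps\delta)$ bits per entry and $n\polylog(n/\eps\delta)$ gates per query.
\end{enumerate}
\end{theorem}

\subsection{Algorithm}

We describe the circuit on $L^2(\R^n)$ and discretize it afterwards. Let $\psi_0(x)=\pi^{-n/4}e^{-\|x\|^2/2}$, and let $F$ be the unitary Fourier transform. A \emph{shear} is a matrix
\[
\sU(g)=\begin{pmatrix}1&g\\0&1\end{pmatrix}\qquad\text{or}\qquad\sL(g)=\begin{pmatrix}1&0\\g&1\end{pmatrix}.
\]
Let $S(z)$ be a product of shears whose parameters $g$ are real functions of $z$, and let $H$ be symmetric. Define the unitary $\cU_S(H)$ by replacing
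\[
\sU(g)\ \text{ with }\ e^{ix^\top g(H)x/2},\qquad\qquad \sL(g)\ \text{ with }\ F^{-1}e^{-ix^\top g(H)x/2}F ,
\]
where the exponentials act by multiplication. For a $2\times2$ matrix put $\chi(S)=\frac12\big(S_{11}+S_{22}+i(S_{21}-S_{12})\big)$.

\begin{lemma}[Gaussian amplitude]\label{lem:amp}
If $H$ has eigenvalues $\lambda_1,\dots,\lambda_n$, then
\[
\langle\psi_0,\cU_S(H)\psi_0\rangle^2=\prod_{j=1}^n\chi(S(\lambda_j))^{-1}.
\]
\end{lemma}
\begin{proof}
Both $F$ and $\psi_0$ are invariant under orthogonal changes of variables. We may therefore take $H$ diagonal, and then everything factors over the coordinates. So let $n=1$. For complex $u,v$ with $\operatorname{Im}(u\bar v)=1$, define up to sign
\[
\psi_{u,v}(x)=\pi^{-1/4}v^{-1/2}\exp\big(iux^2/(2v)\big).
\]
Then $\psi_0=\psi_{i,1}$. The first gate sends $(u,v)$ to $(u+gv,v)$. By the formula for the Fourier transform of a Gaussian, the second sends it to $(u,v+gu)$. Hence the final state is $\pm\psi_{u,v}$ with $(u,v)^\top=S(\lambda)(i,1)^\top$. A Gaussian integral gives $\langle\psi_0,\psi_{u,v}\rangle^2=2/(v-iu)=1/\chi(S(\lambda))$.
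\end{proof}

The rotation $R(\theta)=\left(\begin{smallmatrix}\cos\theta&-\sin\theta\\\sin\theta&\cos\theta\end{smallmatrix}\right)$ has $\chi=e^{i\theta}$, and equals $\sU(-\tan\frac\theta2)\,\sL(\sin\theta)\,\sU(-\tan\frac\theta2)$. Apply these three gates to each of two copies of $\psi_0$. By the lemma, the effect is to multiply the state by $e^{-i\tr H}$. If $\|H\|_\infty\le1$, Taylor polynomials of degree $O(\log n)$ can replace the sine and the tangent. This already gives the exponential speedup. The optimal bounds require a rotation through an angle of order $k$, with exponentially small error, in total degree $O(k)$.

\begin{lemma}[Long rotations]\label{lem:shear}
For every integer $k\ge1$ there is a product $S$ of $O(k)$ shears, with real polynomial parameters whose degrees sum to $O(k)$, such that
\[
|\chi(S(z))-e^{i\pi z}|\le(C|z|/k)^k\qquad\text{for real }|z|\le k/2 .
\]
\end{lemma}

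The algorithm, with a parameter $k$, is as follows.
\begin{enumerate}
\item Put $H=(A+A^\top)/2$. If $p=\infty$, set $\Pi=0$. Otherwise let $\Pi$ project onto the range of an approximation to $H^{\lceil p/2\rceil}\Omega$, where $\Omega$ is an $n\times2k$ Gaussian matrix.
\item Compute $\tr(\Pi H)$ directly, and put $B=(I-\Pi)H(I-\Pi)$.
\item Prepare two copies of $\psi_0$ and the control register of phase estimation. Controlled on $t$, apply $\cU_S(-tB/\pi)$ to both copies.
\item Complete phase estimation to obtain $\tr B$, and add $\tr(\Pi H)$.
\end{enumerate}

\subsection{Analysis}

\begin{lemma}[The trace as a phase]\label{lem:phase}
Let $H$ be symmetric with cost $w$. For every integer $k\ge1$, finite $\mathcal T\subset\R$ and $\eta>0$, there is a unitary $V$ on finitely many qubits, controlled on $t\in\mathcal T$ and using $O(wk)$ queries, such that
\[
\big\|V\ket t\ket0-e^{it\tr H}\ket t\ket0\big\|\le\big(C|t|\,\|H\|_k/k\big)^{k/2}+\eta .
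\]
\end{lemma}

Combining this with Lemma~\ref{lem:prim}(iii), for $t\le ck\delta^{2/k}/\nu$, gives the basic guarantee.

\begin{corollary}\label{cor:core}
If $H$ is symmetric with cost $w$ and $\|H\|_k\le\nu$, then $O(wk)$ queries estimate $\tr H$ to error $C(L/k)e^{CL/k}\nu$ with probability $1-\delta$.
\end{corollary}

So $k$ queries give error about $\|H\|_k/k$, where Hutchinson's estimator gives $\|H\|_2/\sqrt k$. Deflation reduces the Schatten-$k$ norm to about $k^{-1/p}$, and solving $k^{-1-1/p}=\eps$ gives the exponent $p/(p+1)$. The details are in Appendix~\ref{app:alg}.

\section{Lower Bounds for Trace Estimation}\label{sec:lower}

\subsection{A Polynomial Method}

For a multiset $X$ of reals, let $X\ominus y$ be $X$ with two copies of $y$ removed. \emph{Running an algorithm on a spectrum} means running it on $O\Lambda O^\top$, where $\Lambda$ is diagonal with that spectrum and $O$ is a Haar-random orthogonal matrix.

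\begin{lemma}[Deleted eigenvalue]\label{lem:poly}
Let $X$ be a multiset of $n+2$ reals, and let $Z$ be the set of values that occur in it at least twice. For a $q$-query algorithm with complex output, let $P(y)$ be the expected output on the spectrum $X\ominus y$. Then $P$ agrees on $Z$ with a polynomial of degree at most $4q$.
\end{lemma}
\begin{proof}
Expand each query \eqref{eq:query} over its label $j$. A final amplitude becomes a finite sum of bounded Borel functions, each depending on $q$ products $Ax_j$. Hence the expected output on $A$ is a finite sum of terms $\Phi(AV)$. Here $\Phi$ is bounded and Borel, and $V$ is a fixed matrix with $r\le\min\{n,2q\}$ orthonormal columns. It suffices to treat one such term.

The law of $AV$ is invariant under the orthogonal maps that fix $V$, so we may average $\Phi$ over these maps. The averaged function depends only on $V^\top AV$ and $(AV)^\top AV=V^\top A^2V$. Moreover, $O^\top V$ has the law of $G(G^\top G)^{-1/2}$ for an $n\times r$ Gaussian matrix $G$. Therefore
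\[
\E\,\Phi(AV)=\E\,\widetilde\Phi(G^\top G,\ G^\top\Lambda G,\ G^\top\Lambda^2G)
\]
for a bounded Borel function $\widetilde\Phi$ that does not depend on $\Lambda$.

Let $\mu_y$ be the law of this triple for the spectrum $X\ominus y$. Fix symmetric $r\times r$ matrices $S_0,S_1,S_2$. For a standard Gaussian $g\in\R^r$, put
\[
\varphi(x)=\E\, e^{ig^\top(S_0+xS_1+x^2S_2)g},\qquad\text{so that}\qquad\varphi(x)^{-2}=\det\big(I-2i(S_0+xS_1+x^2S_2)\big).
\]
The rows of $G$ are independent, so the characteristic function of $\mu_y$ at $(S_0,S_1,S_2)$ is
\[
\prod_{x\in X\ominus y}\varphi(x)=\det\big(I-2i(S_0+yS_1+y^2S_2)\big)\prod_{x\in X}\varphi(x).
\]
This is a polynomial of degree at most $2r\le4q$ in $y$. If weights $a_y$ on $Z$ annihilate such polynomials, then $\sum_ya_y\mu_y$ has zero Fourier transform and so vanishes. Hence $\sum_ya_yP(y)=0$ for all such weights, which proves the claim.
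\end{proof}

\subsection{Quantum and Classical Lower Bounds}

Deleting two copies of $y$ changes the trace by $-2y$. A trace estimator therefore yields a bounded polynomial that changes quickly. The dependence on $n$ for $p=\infty$ comes from deleting many pairs at once. Both results below are proved in Appendix~\ref{app:lower}.

\begin{theorem}[Quantum lower bounds]\label{thm:lower}
Let $0<\eps\le1/8$. The following hold even for symmetric inputs.
\begin{enumerate}
\item[(a)] For fixed $p\in[1,\infty)$, $Q_p(n,\eps,\delta)=\Omega\big(\min\{n,(L/\eps)^{p/(p+1)}+L/\log(e+\eps L^{1/p})\}\big)$.
\item[(b)] $Q_\infty(n,\eps,\delta)=\Omega\big(\min\{n,L/\eps+\log n/\log(e+\eps\log n)\}\big)$.
\end{enumerate}
\end{theorem}

For comparison we record what the Wigner instance of \cite{WZZ22} gives classically.

\begin{fact}[Classical lower bounds]\label{fact:classical}
For large $n$, a randomized algorithm with success probability $2/3$ needs more than $n/2$ real-valued queries to estimate $\tr A$ to error $1/10$ when $\|A\|_\infty\le1$. The same holds for estimating $\log\det A$ to error $1/2000$ when $I/2\preceq A\preceq I$.
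\end{fact}

\section{Spectral Sums}\label{sec:sums}

Let $f$ be continuous on $[-1,1]$. Let $Q(f,n,\eps)$ be the number of queries needed to estimate $\tr f(A)$ to error $\eps$ with probability $2/3$, for symmetric $A$ with $\|A\|_\infty\le1$. Put
\[
\cK(f,n,\eps)=\min\Big\{n,\ \sum_{d\ge0:\,E_d(f)>\eps/n}\Big(1+\frac{E_d(f)}\eps\Big)\Big\}.
\]

\begin{theorem}[All spectral sums]\label{thm:sums}
There are absolute constants $c,C$ such that, for all $f$, $n$ and $\eps>0$,
\[
c\,\cK(f,n,C\eps)/\log^3n\ \le\ Q(f,n,\eps)\ \le\ C\,\cK(f,n,\eps/2)\log n .
\]
\end{theorem}

\begin{corollary}[Log-determinant]\label{cor:logdet}
Let $\kappa\ge2$ and $0<\eps\le1/2$. Estimating $\log\det A$ to error $\eps$ for $I/\kappa\preceq A\preceq I$ takes $O(\sqrt\kappa\,(1/\eps+\log^2n))$ and $\Omega(\min\{n,\sqrt\kappa/\eps\})$ queries. It can be done with $\widetilde O(\sqrt\kappa/\eps)$ queries and $\widetilde O(n\sqrt\kappa/\eps)$ further gates, where $\widetilde O$ hides $\polylog(n\kappa/\eps)$.
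\end{corollary}

The upper bound multiplies the phases of dyadic pieces of $f$. The lower bound first uses Lemma~\ref{lem:poly} to show that $f$ is smooth. It then uses our own algorithm to subtract a polynomial from $f$, and applies moment matching to the remainder. See Appendix~\ref{app:sums}.

\section{Dynamic Trace Estimation}\label{sec:dynamic}

Matrices $A_1,\dots,A_m$ arrive in order, with $\|A_i\|_p\le1$ and $\|A_{i+1}-A_i\|_p\le\alpha$. At step $i$ the algorithm may query $A_1,\dots,A_i$. It must then output $\tr A_i$ to error $\eps$ with probability $2/3$. It may keep quantum memory between steps and divide its total budget adaptively.

\begin{theorem}[Dynamic trace estimation]\label{thm:dynamic}
Fix $p\in[1,\infty)$ and put $\beta=p/(p+1)$. Let $0<\alpha\le1$ and $0<\eps\le1/100$, and let $n$ be sufficiently large in terms of $p,\alpha,\eps$. The quantum query complexity is
\[
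\Theta\big(\eps^{-1/2}+m\min\{\alpha/\eps,(\alpha/\eps)^{1/2}\}\big)\quad\text{if }p=1,\qquad
\Theta\big(\eps^{-\beta}+m+m(\alpha/\eps)^\beta\big)\quad\text{if }p>1 .
\]
\end{theorem}

Because $\beta<1$, the costs of the levels of the binary tree decay geometrically, and no logarithm is lost. The proof is in Appendix~\ref{app:dynamic}.

\appendix

\section{Background on Quantum Primitives}\label{app:prim}

\begin{proof}[Proof of Lemma~\ref{lem:prim}]
(i) Run the multiplication routine coherently, controlled on $x$. Apply the phase computed from its output, and run the routine backwards. Outside a component of norm $\sqrt\eta$, the phase is within $O(\eta\|x\|)$ of the correct one. The same argument lets $H$ depend on a further control register.

(ii) This is the transposition trick of \cite{Jor05,CHL21}. Prepare the uniform superposition over $u\in\{0,\dots,N-1\}^n$. Apply the phase $e^{ihx^\top Au}$ with two queries, where $h$ is small enough that $h\|A^\top x\|\le1$. The result is a product of $n$ Fourier states with frequencies $h(A^\top x)_j$. Inverse Fourier transforms recover $A^\top x$ to within $\eta$ with probability $1-\eta$, once $N\ge\poly(n,1/h,1/\eta)$. One more query gives $Ax$.

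(iii) Textbook phase estimation uses the state $\sum_te^{it\tau}\ket t$ on a sufficiently fine grid in $[0,C/\eps]$. It returns $\tau$ to error $\eps$ with probability $3/4$. The median of $r=O(L)$ runs fails with probability at most $\delta/2$. All $r$ states are produced together by one use of $V$ with $t=t_1+\dots+t_r$. Since $V$ is controlled on $t$, the actual state is within $\delta/4$ of the ideal one. This adds at most $\delta/2$ to the failure probability.
\end{proof}

\section{Proof Details of Section~\ref{sec:alg}}\label{app:alg}

\subsection{Proof of Lemma~\ref{lem:shear}}

We factor $R(\pi z)$ exactly into one polynomial matrix and ten analytic shears, and then truncate the analytic parameters.

\paragraph{The polynomial factor.}
Put $K=4k$ and $s(z)=z\prod_{j=1}^K(1-z^2/j^2)$. Let $a$ be the polynomial of degree at most $2K$ with $a(j)=(-1)^j$ for all integers $|j|\le K$. Then $s$ divides $a^2-1$, so
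\[
S_0=\begin{pmatrix}a&(a^2-1)/s\\s&a\end{pmatrix}
\]
has entries in $\mathbb Q[z]$ and determinant $1$. Run Euclid's algorithm on its first column by row operations, each of which is a shear. There are $O(k)$ steps, and the degrees of the quotients sum to at most $2K+1$. Since $a$ and $s$ are coprime, at most three further constant shears turn the column into $(1,0)^\top$. What remains is a shear $\sU(g)$ with $\deg g=O(k)$. Thus $S_0$ is a product of $O(k)$ polynomial shears of total degree $O(k)$.

\paragraph{The analytic factors.}
On the square $\Sigma=\{|\operatorname{Re}z|,|\operatorname{Im}z|\le k+\frac12\}$ define
\[
\gamma(z)=\sqrt\pi\,\exp\Big(\frac12\sum_{j>K}\log(1-z^2/j^2)\Big),\qquad \xi(z)=\frac{\cos\pi z-a(z)}{\sin\pi z}.
\]
Both are analytic on $\Sigma$ and real on the real axis. Euler's product gives $s\gamma^2=\sin\pi z$. Let $D(\gamma)=\operatorname{diag}(\gamma,1/\gamma)$. We claim that
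\begin{equation}\label{eq:factor}
R(\pi z)=\sU(\xi)\,D(1/\gamma)\,S_0\,D(\gamma)\,\sU(\xi).
\end{equation}
The right side has lower left entry $s\gamma^2=\sin\pi z$, and both diagonal entries equal $a+\xi\sin\pi z=\cos\pi z$. Its determinant is $1$, which fixes the last entry. Also,
\[
D(\gamma)=\sU(\gamma-1)\,\sL(1)\,\sU(1/\gamma-1)\,\sL(-\gamma).
\]
So \eqref{eq:factor} consists of $S_0$ and ten analytic shears.

\paragraph{Bounds and truncation.}
On $\Sigma$ we have $|z|^2\le4.5k^2$. The sum defining $\gamma$ therefore has modulus at most $2|z|^2/K\le3k$, and $|\gamma|^{\pm1}\le C^k$. Lagrange's formula gives
\[
|a(z)|\le\sum_{|j|\le K}\frac{(2K)^{2K}}{(K+j)!\,(K-j)!}=\frac{(4K)^{2K}}{(2K)!}\le C^k .
\]
On the boundary of $\Sigma$ we have $1\le|\sin\pi z|\le C^k$ and $|\cos\pi z|\le C^k$. By the maximum principle, $\xi$ and all entries of $S_0$ are bounded by $C^k$ on $\Sigma$.

Replace each of the ten analytic parameters by its Taylor polynomial of degree less than $k$, and call the product $S$. By Cauchy's estimate on $|z|=k$, each parameter changes by at most $2C^k(|z|/k)^k$ when $|z|\le k/2$. There are eleven factors, each of norm at most $C^k$. Hence $\|S(z)-R(\pi z)\|\le(C|z|/k)^k$. Finally, $\chi$ is linear and $\chi(R(\pi z))=e^{i\pi z}$. \qed

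\subsection{Discretization}

Let $N$ be a power of two and $h=\sqrt{2\pi/N}$. Let $\mathcal G=h\{-N/2,\dots,N/2-1\}^n$, and let $F_N$ be the unitary on $\mathbb C^{\mathcal G}$ with entries $N^{-n/2}e^{-iy^\top x}$. It is a tensor product of discrete Fourier transforms. Define
\[
(\mathcal P\psi)(x)=h^{n/2}\sum_{j\in\mathbb Z^n}\psi(x+Nhj),\qquad x\in\mathcal G .
\]
The discrete circuit starts from the normalization of $\mathcal P\psi_0$. It uses $F_N$ for $F$, and the same quadratic phases restricted to $\mathcal G$.

\begin{lemma}\label{lem:disc}
Suppose that $S$ has $r$ factors, and that all its partial products have norm at most $\Gamma\ge1$ at every eigenvalue of $H$. If $N\ge\poly(n,\Gamma,\log(r/\eta))$, then the amplitude of the discrete circuit on its initial state is within $\eta$ of $\langle\psi_0,\cU_S(H)\psi_0\rangle$.
\end{lemma}
\begin{proof}
In the eigenbasis of $H$, every intermediate state $\psi$ is a product of functions $\psi_{u,v}$ with $|u|,|v|\le\sqrt2\,\Gamma$. Since $\operatorname{Im}(u\bar v)=1$, also $|u|,|v|\ge1/(\sqrt2\,\Gamma)$. We have $|\psi_{u,v}(x)|=\pi^{-1/4}|v|^{-1/2}e^{-x^2/(2|v|^2)}$, and the same formula with $u$ for $v$ holds for $|F\psi_{u,v}|$. Hence
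\[
|\psi(x)|,\ |F\psi(x)|\le(2\Gamma)^{n/2}e^{-\|x\|^2/(4\Gamma^2)} .
\]
Points of $h\mathbb Z^n\setminus\mathcal G$ have $\|x\|^2\ge N$. The sum of either function over these points is therefore at most
\[
\zeta=(C\Gamma N)^{Cn}e^{-N/(C\Gamma^2)}.
\]
Poisson summation gives $F_N\mathcal P=\mathcal PF$ exactly. Multiplication by a unimodular function commutes with $\mathcal P$, on these states, up to $O(\zeta)$. So the discrete circuit maps $\mathcal P\psi_0$ to within $O(r\zeta)$ of $\mathcal P\cU_S(H)\psi_0$.

It remains to compare inner products. For a state $\psi$ as above, $\langle\mathcal P\psi_0,\mathcal P\psi\rangle$ is within $O(\zeta)$ of $h^n\sum_{x\in h\mathbb Z^n}\psi_0(x)\psi(x)$. By Poisson summation, this sum differs from $\langle\psi_0,\psi\rangle$ by $(2\pi)^{n/2}$ times the sum of $F(\psi_0\psi)$ over the nonzero points of $Nh\mathbb Z^n$. That transform is a convolution of two functions obeying the Gaussian bound, so the difference is $O(\zeta)$, after enlarging $C$. Taking $\psi=\psi_0$ also controls the normalization.
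\end{proof}

\subsection{Proof of Lemma~\ref{lem:phase}}

Apply $\cU_S(-tH/\pi)$ to two copies of $\psi_0$, with $S$ from Lemma~\ref{lem:shear}. Put $\rho=(C|t|\|H\|_k/k)^k$, and suppose first that $\rho\le1/2$. Then each $z_j=-t\lambda_j/\pi$ has $|z_j|\le k/2$, and
\[
\chi(S(z_j))=e^{-it\lambda_j}(1+e_j),\qquad\sum_j|e_j|\le\rho .
\]
By Lemma~\ref{lem:amp}, the two-copy amplitude is $e^{it\tr H}\prod_j(1+e_j)^{-1}$. This is within $e^{2\rho}-1\le4\rho$ of $e^{it\tr H}$. If $\rho>1/2$, the bound $4\rho$ holds trivially.

A bound on $\|H\|_\infty$ is known and $\mathcal T$ is finite. So Lemmas~\ref{lem:disc} and \ref{lem:prim}(i) realize this amplitude, to any accuracy, with finitely many qubits and $O(wk)$ queries. Let $V$ prepare the initial state, run the circuit, and undo the preparation. For unit vectors, $\|u-v\|^2=2-2\operatorname{Re}\langle u,v\rangle$. The error is thus at most $\sqrt{8\rho}+\eta$, and the factor $8$ is absorbed into $C$. \qed

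\subsection{Proof of Theorem~\ref{thm:upper}}

The matrix $H=(A+A^\top)/2$ has cost $3$, trace $\tr A$, and $\|H\|_p\le1$. Below, $C'$ is a sufficiently large constant.

\paragraph{Part (a).}
Let $k\ge\max\{p,4\}$. We may assume $2k\le n$, since otherwise we read the matrix. Put $r=\lceil p/2\rceil$ and $\sigma=k^{-1/p}$. Write $H=O_1\Lambda_1O_1^\top+O_2\Lambda_2O_2^\top$, where $\Lambda_1$ holds the $k$ eigenvalues of largest modulus. Then
\[
\|\Lambda_2\|_\infty\le\sigma,\qquad\|\Lambda_2^r\|_2^2\le\sigma^{2r-p}=k\sigma^{2r}.
\]
Compute $Y$ with $\|Y-H^r\Omega\|_\infty\le\sigma^r$, and let $\Pi$ project onto its range. With $\Omega_i=O_i^\top\Omega$,
\[
\|(I-\Pi)H^r\|_\infty\le\|H^r-Y\Omega_1^+O_1^\top\|_\infty\le\sigma^r+\big(\|\Lambda_2^r\Omega_2\|_\infty+\sigma^r\big)\|\Omega_1^+\|_\infty .
\]
By \cite[Propositions 10.1, 10.3 and 10.4]{HMT11}, for $u\ge1$,
\[
\Pr\big[\|\Lambda_2^r\Omega_2\|_\infty>\sigma^r(3\sqrt k+u)\big]\le e^{-u^2/2},\qquad\Pr\big[\|\Omega_1^+\|_\infty>4u/\sqrt k\big]\le u^{-k}.
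\]
So $\|(I-\Pi)H^r\|_\infty\le C\sigma^re^{CL/k}$ with probability $1-\delta/4$. Jensen's inequality gives $\|Hv\|^r\le\|H^rv\|$ for unit vectors $v$. Applying it in the range of $I-\Pi$ yields $\|B\|_\infty\le C\sigma e^{CL/k}$. Since $\|B\|_p\le1$ and $\sigma^{-p/k}=k^{1/k}\le2$,
\[
\|B\|_k\le\|B\|_\infty^{1-p/k}\le C\sigma e^{CL/k}.
\]
Computing $Y$ and $\tr(\Pi H)$ takes $O(k)$ queries, and $B$ has cost $3$. Put $x=L/k$ and $u=\eps L^{1/p}$. By Corollary~\ref{cor:core}, $O(k)$ further queries estimate $\tr B$, with probability $1-\delta/2$, to error
\[
C(L/k)\,k^{-1/p}e^{CL/k}=\eps\cdot Cx^{1+1/p}e^{Cx}/u .
\]
Take $k=\lceil C'((L/\eps)^{p/(p+1)}+L/\log(e+u))\rceil$. If $u\le1$, then $x\le u^{p/(p+1)}/C'$. If $u>1$, then $x\le\log(e+u)/C'$. In both cases the error is at most $\eps/2$.

\paragraph{Part (b).}
Use Corollary~\ref{cor:core} with $\nu=n^{1/k}$. We need $n^{1/k}\le c\eps k$. Put $u=\eps\log n$ and $k=\lceil C'(1/\eps+\log n/\log(e+u))\rceil$. Then $n^{1/k}\le(e+u)^{1/C'}$, while $\eps k\ge cC'\sqrt{e+u}$.

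\paragraph{Part (c).}
Suppose that $H$ has cost $w$, that $|t|\|H\|_\infty\le T$, and that we want the phase $e^{it\tr H}$ to error $\eta\le1/2$. Take $k=\lceil C'\log(n(T+2)/\eta)\rceil$, so that $\|H\|_k\le e\|H\|_\infty$. Apply Lemma~\ref{lem:phase} with time $t/J$ a total of $J=\lceil C'(T+1)/k\rceil$ times. The total error is $O(Je^{-k})\le\eta$, and the number of queries is
\begin{equation}\label{eq:blocks}
O\big(w(T+\log(n/\eta))\big).
\end{equation}
With $T=CL/\eps$ and $\eta=\delta/4$, Lemma~\ref{lem:prim}(iii) gives the query bound.

Each application evaluates the shear parameters only at $|z|\le k$. The Taylor coefficients are at most $C^k$. The Euclidean quotients have rational coefficients of $\poly(k)$ bits \cite[Section 6.11]{GG13}. Hence $\log\Gamma$, $\log N$ and the working precision are all $\poly(k)$. The initial state is a tensor power of a discrete Gaussian, each factor of which takes $\poly(k)$ gates \cite{KW08}. The transform $F_N$ acts coordinatewise, and each query is accompanied by $O(1)$ vector operations. This gives $n\poly(k)$ gates per query. \qed

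\section{Proof Details of Section~\ref{sec:lower}}\label{app:lower}

\subsection{Proof of Theorem~\ref{thm:lower}}

Take a correct algorithm with $q$ queries. Clearly $q\ge1$. Put $d=4q$, and assume $n\ge4d$, since otherwise $q=\Omega(n)$. Let $\sigma=\frac12(4d)^{-1/p}$, so that $4d$ eigenvalues in $[-\sigma,\sigma]$ have Schatten-$p$ norm at most $1/2$. Each multiset $X$ below is padded with zeros to the required size, and $s$ denotes its sum. Note that $\log((1-\delta)/\delta)\ge L/2$.

\paragraph{Dependence on $\eps$.}
Suppose $\sigma\ge4\eps$. Choose $y_0,\dots,y_{d/2}>0$ whose squares are the extreme points of $T_{d/2}$, mapped to $[4\eps^2,\sigma^2]$. Let $X$ contain two copies of $0$ and of each $\pm y_j$. Let $P(y)$ be the probability that the output on $X\ominus y$ is within $\eps$ of $s$. Then $P(0)\ge1-\delta$ and $0\le P(\pm y_j)\le\delta$.

By Lemma~\ref{lem:poly}, the even part of $P$ is a polynomial of degree at most $d/2$ in $y^2$. Chebyshev's inequality from Section~\ref{sec:prelim} gives
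\[
\frac{1-\delta}\delta\le\Big(\frac{\sigma+2\eps}{\sigma-2\eps}\Big)^{d/2}\le e^{4d\eps/\sigma}.
\]
Thus $d\ge L\sigma/(8\eps)$. For $p=\infty$ we have $\sigma=1/2\ge4\eps$, and so $d=\Omega(L/\eps)$. For finite $p$, allowing also for the case $\sigma<4\eps$, we get
\begin{equation}\label{eq:lb1}
d=\Omega\big(\min\{(L/\eps)^{p/(p+1)},\ \eps^{-p}\}\big).
\end{equation}

\paragraph{Dependence on $\delta$.}
Let $X$ contain two copies of $2\eps$, and two copies of each extreme point of $T_d$, mapped to $[-\sigma,0]$. The Schatten-$p$ norm is at most $1/2+4\eps\le1$. The probability that the output is within $\eps$ of $s-4\eps$ is at least $1-\delta$ at $y=2\eps$, and at most $\delta$ at the other nodes. Hence $(1-\delta)/\delta\le(2+8\eps/\sigma)^d$. Put $u=\eps L^{1/p}$. Either $d\ge L$, or $\eps/\sigma=O(u)$. In both cases
\begin{equation}\label{eq:lb2}
d=\Omega\big(L/\log(e+u)\big).
\end{equation}
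The two terms in \eqref{eq:lb1} equal $Lu^{-p/(p+1)}$ and $Lu^{-p}$. If $u\le1$, the minimum is the first term. If $u>1$, then \eqref{eq:lb2} already dominates the first term. This proves (a).

\paragraph{Dependence on $n$ for $p=\infty$.}
Reduce the failure probability to $1/10$ by taking a median, and let $d=O(q)$ be four times the new number of queries. We may again assume $n\ge4d$. Put $M=\lfloor n/(2d+2)\rfloor$ and $Z=\{j/(d+1):0\le j\le d+1\}$. Let $X$ have size $n+2M$ and contain $2M$ copies of each point of $Z$. Set $t=\min\{1/(4\eps),d+1\}$.

For $y\in Z^M$, let $\Phi(y)=\E\,e^{it(s-\hat\tau)}$, where $\hat\tau$ is the output on $X\ominus y_1\ominus\dots\ominus y_M$. With $v(y)=e^{2ity}$, correctness gives $|\Phi-v^{\otimes M}|\le t\eps+1/5\le1/2$ everywhere. By Lemma~\ref{lem:poly}, $\Phi\in\mathcal V^{\otimes M}$, where $\mathcal V$ is the space of polynomials of degree at most $d$ on $Z$.

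Use the $L^2$ norm of the uniform measure, and let $\eta$ be the distance from $v$ to $\mathcal V$. The squared distance from $v^{\otimes M}$ to $\mathcal V^{\otimes M}$ is $1-(1-\eta^2)^M$. It is at most $1/4$, so $M\eta^2\le1$. On the other hand, the $(d+1)$-st finite difference annihilates $\mathcal V$, and its coefficients have total modulus $2^{d+1}$. Applying it to $v$ gives
\[
\sqrt{d+2}\;\eta\ \ge\ \sin^{d+1}\Big(\frac t{d+1}\Big)\ \ge\ \big(2+8\eps(d+1)\big)^{-(d+1)}.
\]
Hence $\log n=O(d\log(e+\eps d))$. Either $d\ge\log n$, or $\log(e+\eps d)\le\log(e+\eps\log n)$. In both cases $d=\Omega(\log n/\log(e+\eps\log n))$, which completes (b). \qed

\subsection{Proof of Fact~\ref{fact:classical}}

Let $H=(G+G^\top)/(4\sqrt n)$ for an $n\times n$ Gaussian matrix $G$. Then $\|H\|_\infty\le1$ with probability $1-o(1)$. After at most $n/2$ adaptive queries, $\tr H$ is conditionally Gaussian with variance at least $1/8$; see \cite[Lemma 3.4]{SER18} and the proof of \cite[Theorem 4.2]{WZZ22}. So no estimate is within $1/10$ of it with probability above $1/4$.

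For the determinant take $A=(100I+H)/101$. When $\|H\|_\infty\le1$, the value $\log\det A$ is a constant plus $\tr H/100+\tr g(H)$, where $g(x)=\log(1+x/100)-x/100$. Extend $g$ by constants outside $[-1,1]$. It is $2\cdot10^{-4}$-Lipschitz, so $\tr g(H)$ is a $10^{-4}$-Lipschitz function of $G$. By the Gaussian Poincar\'e inequality, $\tr g(H)$ is within $1/2000$ of its mean with probability at least $0.96$. An estimate of $\log\det A$ would thus give $\tr H$ to within $1/10$ with probability above $1/2$. \qed

\section{Proof Details of Section~\ref{sec:sums}}\label{app:sums}

Let $p_d$ be the best approximation to $f$ of degree at most $d$, and write $E_d=E_d(f)$.

\subsection{Three Lemmas}

\begin{lemma}[Multilevel phases]\label{lem:multi}
If $E_D\le\eps/(2n)$, then $Q(f,n,\eps)=O\big(D\log n+\eps^{-1}\sum_{d<D}E_d\big)$.
\end{lemma}
\begin{proof}
It suffices to estimate $\tr p_D(A)$ to error $\eps/2$. We may assume $1\le D<n$. Let $d_0=0$ and $d_j=\min\{2^{j-1},D\}$, stopping when $d_j=D$. Put $g_j=p_{d_j}-p_{d_{j-1}}$. The matrix $g_j(A)$ has cost $d_j$ and operator norm at most $2E_{d_{j-1}}$.

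By \eqref{eq:blocks}, for $t\le C/\eps$ we can apply $e^{it\tr g_j(A)}$ to error $1/(20n)$ with $O(d_j(E_{d_{j-1}}/\eps+\log n))$ queries. The product of these phases with the known phase $e^{itnp_0}$ is $e^{it\tr p_D(A)}$, so Lemma~\ref{lem:prim}(iii) applies. Finally, $\sum_jd_j=O(D)$. Since $E_d$ is nonincreasing, $\sum_jd_jE_{d_{j-1}}=O(\sum_{d<D}E_d)$.
\end{proof}

\begin{lemma}[Smoothness]\label{lem:smooth}
Let $q=Q(f,n,\eps)$, and suppose $1\le q\le n/34$. Then for all $\theta,\theta'$,
\[
|f(\cos\theta)-f(\cos\theta')|\le\eps\,(1+24q|\theta-\theta'|).
\]
Consequently $E_d\le C\eps(1+q/(d+1))$ for all $d\ge0$.
\end{lemma}
\begin{proof}
Suppose that $f(\cos\theta)$ and $f(\cos\theta')$ differ by more than $\eps$. Let $X$ contain two copies of $\cos\theta$, of $\cos\theta'$, and of each zero of $T_{16q}$, padded with zeros. The spectral sums of $X\ominus\cos\theta$ and $X\ominus\cos\theta'$ differ by more than $2\eps$. Compare the output with their midpoint. By Lemma~\ref{lem:poly}, we get a polynomial $P$ of degree at most $4q$ with $|P(\cos\theta)-P(\cos\theta')|\ge1/3$, and with values in $[0,1]$ at the zeros of $T_{16q}$.

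Every angle is within $\pi/(32q)$ of the angle of such a zero. Bernstein's inequality gives $\|P\|\le1+(\pi/8)\|P\|$, so $\|P\|\le2$. A second application gives $|\theta-\theta'|\ge1/(24q)$. The first claim follows by subdividing an arc, and the second by Jackson's theorem.
\end{proof}

\begin{lemma}[Moment matching]\label{lem:moment}
Suppose that $q\ge1$ queries estimate $\tr g(A)$ to error $\eps$ with probability $2/3$, and that $q\log n\le cn$. Then $E_{4q}(g)\le C(\eps/n+\|g\|/\sqrt n)$.
\end{lemma}
\begin{proof}
Take the alternation measures $\nu_0,\nu_1$ for $g$ and degree $4q$, on a set $Z$ of $4q+2$ points. Put $M=\lfloor n/100\rfloor$, and for $z\in Z$ put
\[
m_z=\big\lceil6M(\nu_0(z)+\nu_1(z))+3\log_2n\big\rceil .
\]
For small $c$ we have $n\ge100$ and $2\sum_zm_z\le n$. Let $X$ contain $2m_z$ copies of each $z$, padded with zeros to size $n+2M$. Call $y\in Z^M$ \emph{feasible} if it uses each $z$ at most $m_z$ times. Let $\Phi(y)$ be the probability that the output on $X\ominus y_1\ominus\dots\ominus y_M$ is below a fixed threshold. Set $\Phi(y)=0$ if $y$ is infeasible.

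Draw the coordinates independently, each from $\nu_0$ or $\nu_1$. The number of uses of $z$ has mean at most $m_z/6$. By the Chernoff bound, it reaches $m_z$ with probability at most $2^{-m_z}\le n^{-3}$. Now switch the coordinates from $\nu_0$ to $\nu_1$ one at a time. Except with probability $n^{-2}$, the other $M-1$ coordinates leave at least two copies of every $z$. In that case Lemma~\ref{lem:poly} shows that the switch does not change the conditional expectation of $\Phi$. Hence
\[
\big|\E_{\nu_0^{\otimes M}}\Phi-\E_{\nu_1^{\otimes M}}\Phi\big|\le M/n^2\le1/100 .
\]

The spectral sum is $\sum_{x\in X}g(x)-2\sum_jg(y_j)$. Its means under the two measures differ by $4ME_{4q}(g)$, and its standard deviation is at most $2\sqrt M\|g\|$. Put the threshold midway between the means. Suppose that $2ME_{4q}(g)>\eps+20\sqrt M\|g\|$. Then under each measure the output is on the correct side with probability at least $2/3-1/100-n^{-2}$. This contradicts the last display.
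\end{proof}

\subsection{Proof of Theorem~\ref{thm:sums}}

The upper bound is Lemma~\ref{lem:multi} with the least admissible $D$, or else reading the matrix.

For the lower bound let $q=Q(f,n,\eps)$. If $q=0$, the inputs $xI$ show that $E_0\le\eps/n$, so $\cK(f,n,\eps)=0$. If $q>cn/\log^3n$, there is nothing to prove. So assume $1\le q\le cn/\log^3n$.

Let $r$ be an integer with $q\le r\le C_1q\log n$, for an absolute constant $C_1$. For $d<r$ we have $E_d(p_r)\le2E_d$, and $E_r(p_r)=0$. By Lemma~\ref{lem:smooth},
\[
\sum_{d<r}E_d(p_r)=O\big(\eps(r+q\log n)\big).
\]
Lemma~\ref{lem:multi} therefore estimates $\tr p_r(A)$ to error $\eps$ with $O(r\log n)$ queries. Take medians and subtract this from the estimate of $\tr f(A)$. We obtain $\tr(f-p_r)(A)$ to error $2\eps$ with $O(r\log n)$ queries. Apply Lemma~\ref{lem:moment} to $g=f-p_r$, whose norm is $E_r$. For some $r'=O(r\log n)$ with $r'\ge r$, it gives
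\[
E_{r'}=E_{r'}(g)\le C\big(\eps/n+E_r/\sqrt n\big).
\]

Lemma~\ref{lem:smooth} gives $E_q\le C\eps$. Applying the last display with $r=q$ gives $E_{r_1}\le C\eps/\sqrt n$ for some $r_1=O(q\log n)$. Applying it with $r=r_1$ gives $E_{r_2}\le C\eps/n$ for some $r_2=O(q\log^2n)$. So only terms with $d<r_2$ occur in $\cK(f,n,C\eps)$. By Lemma~\ref{lem:smooth} once more,
\[
\cK(f,n,C\eps)\le\sum_{d<r_2}C\Big(1+\frac q{d+1}\Big)=O(q\log^2n).\tag*{\qed}
\]

\subsection{Proof of Corollary~\ref{cor:logdet}}

Substitute $\lambda=\frac12\big((1+1/\kappa)-(1-1/\kappa)x\big)$ and put $\rho=(\sqrt\kappa-1)/(\sqrt\kappa+1)$. Up to an additive constant,
\[
f(x)=\log\lambda=\log(1-2\rho x+\rho^2)=-2\sum_{j\ge1}\rho^jT_j(x)/j .
\]
Thus $E_d\le2\sum_{j>d}\rho^j/j$, and $\sum_dE_d\le2\rho/(1-\rho)\le\sqrt\kappa$. We may take $D=O(\sqrt\kappa\log(n/\eps))$ in Lemma~\ref{lem:multi}. Since $\log n\log(n/\eps)=O(\log^2n+1/\eps)$, this gives the upper bound.

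For the gate count, run the proof of Lemma~\ref{lem:multi} with the partial sums of this series in place of the $p_d$. Evaluate them by the Chebyshev recurrence, which amplifies rounding errors by only $\poly(D)$. Use the circuit of Theorem~\ref{thm:upper}(c) on each of the $O(\log D)$ levels, with error $c/\log(2D)$ per level.

For the lower bound, note that $q\ge1$ because $n\log\kappa>2\eps$. The values $\lambda=1/\kappa$ and $\lambda=2/\kappa$ correspond to angles $2\arcsin(1/\sqrt{\kappa-1})=O(1/\sqrt\kappa)$ apart. If $q\le n/34$, Lemma~\ref{lem:smooth} gives $\log2\le\eps(1+Cq/\sqrt\kappa)$. Hence $q=\Omega(\sqrt\kappa/\eps)$. \qed

\section{Proof Details of Section~\ref{sec:dynamic}}\label{app:dynamic}

\begin{proof}[Proof of Theorem~\ref{thm:dynamic}]
\emph{Upper bound.} Put $g=\max\{1,\lfloor\eps/(2\alpha)\rfloor\}$ and $B_j=A_{1+gj}$. Consecutive $B_j$ differ by at most $g\alpha=\Theta(\max\{\alpha,\eps\})$ in Schatten-$p$ norm. Estimate $\tr B_0$ to error $\eps/4$ with failure probability $1/10$. This takes $O(\eps^{-\beta})$ queries.

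Now use the tree of \cite{WZZ22}. When $B_{2^\ell j}$ arrives, estimate $\tr(B_{2^\ell j}-B_{2^\ell(j-1)})$ to error $\eps/(10(\ell+1)^2)$, with failure probability $1/(20(\ell+1)^2)$. By Theorem~\ref{thm:upper}(a), this takes $O((\ell+1)^3(2^\ell g\alpha/\eps)^\beta)$ queries. Level $\ell$ has at most $m/(g2^\ell)$ nodes, and $\beta<1$. The total is therefore
\[
O\big((m/g)(g\alpha/\eps)^\beta\big)=O\big(m\min\{\alpha/\eps,(\alpha/\eps)^\beta\}\big).
\]
Each $\tr(B_j-B_0)$ is a sum of at most one node per level. Its error is at most $\eps/5$, with failure probability at most $1/10$.

Every $A_i$ is within $\eps/2$ of the latest $B_j$. If $p=1$, the trace of the difference is at most $\eps/2$ in modulus, and we ignore it. If $p>1$, we estimate it to error $\eps/2$ with failure probability $1/10$, using $O(1)$ queries. The errors sum to less than $\eps$, and the failure probabilities to less than $1/3$.

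\medskip\noindent\emph{Lower bound.} The first step alone needs $\Omega(\eps^{-\beta})$ queries, by Theorem~\ref{thm:lower}. Put $\rho=\max\{\alpha,100\eps\}$, $q=\lfloor(\rho/\eps)^\beta/10\rfloor\ge1$ and $d=4q$. Let $X$ contain two copies of each $y_j=2\eps j$ for $0\le j\le d+1$, padded with zeros. Let $B$ be a randomly rotated matrix with spectrum $X\ominus y_J$, where $J\sim\operatorname{Binomial}(d+1,1/2)$. Then
\[
\|B\|_p\le\eps(2d+2)^{1+1/p}\le\rho ,
\]
and an $\eps$-accurate trace reveals $J$. Every polynomial $P$ of degree at most $d$ satisfies $\sum_j(-1)^j\binom{d+1}jP(y_j)=0$. By Lemma~\ref{lem:poly}, $q$ queries therefore guess the parity of $J$ with probability exactly $1/2$.

The hard sequence consists of rounds of $2\lceil\rho/\alpha\rceil$ steps. Each round moves linearly from $0$ to a fresh copy of $B$ and back. Condition on the matrices of the earlier rounds. A query made during the current round can then be simulated by one query \eqref{eq:query} to $B$. Stop the algorithm if it attempts more than $q$ queries in this round. The stopped algorithm finds the parity with probability at most $1/2$, while the original does so with probability at least $2/3$. So the algorithm is stopped with probability at least $1/6$.

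The expected total number of queries is thus at least
\[
\frac q6\Big\lfloor\frac{m-1}{2\lceil\rho/\alpha\rceil}\Big\rfloor\ \ge\ c\,m\min\{\alpha/\eps,(\alpha/\eps)^\beta\}-C\eps^{-\beta}.
\]
Together with the bound for the first step, this settles $p=1$.

For $p>1$, also run the argument with rounds of two steps and $B=\pm\alpha n^{-1/p}I$, where the sign is uniform. Once $\alpha n^{1-1/p}>\eps$, an accurate trace reveals the sign. Each round then contains a query with probability at least $1/6$. This gives the remaining term $\Omega(m)$.
\end{proof}

\end{document}
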